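\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cN}{{\sf N}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Short proofs for Noetherian polynomial reductions]
{Short proofs for Noetherian polynomial reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reduction structure, confluence, marked basis}

\begin{document}

\begin{abstract}
Ceria, Mora and Roggero characterized Noetherianity, confluence and ideal
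membership for polynomial reductions that need not come from a term order.
We give short, self-contained proofs of these characterizations in full
generality. For the first it is enough to watch two terms at a time. The other
two need no order on the terms at all: a dimension count replaces the theory of
lower representations.
We also show that testing the S-polynomials does not suffice in this framework,
and that the test proposed for stably ordered structures needs one more
hypothesis, under which we prove it.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

In 1942 Newman \cite{Ne} showed that confluence of a terminating rewriting
process can be checked locally. In the algebraic forms of this principle, due to
Buchberger \cite{Bu} and Bergman \cite{Be}, termination comes from an order on
the terms that is compatible with multiplication. Reeves and Sturmfels \cite{RS}
proved that for commutative polynomials such an order is unavoidable, as long as
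every multiple of the given polynomials may be used.

Restricting the multipliers, as Janet did \cite{Ja}, Ceria, Mora and Roggero
\cite{CMR} obtained the wider class of \emph{reduction structures}. Their main
result on this class consists of three
statements\footnote{Numbers and statements quoted from \cite{CMR} are those of
its arXiv version.}:
\begin{itemize}
\item a structure is Noetherian exactly when it is compatible with a
well-founded order on the terms \cite[Theorem 5.9]{CMR};
\item over a weakly Noetherian structure, confluence is equivalent to each of
eight other conditions \cite[Theorem 7.6]{CMR};
\item over such a structure, marked bases are confluent, and each of six
conditions singles them out among the confluent marked sets
\cite[Theorem 7.7]{CMR}.
\end{itemize}

In \cite{CMR}, one half of the first statement comes from the multiset theorem
of Dershowitz and Manna \cite{DM}. For the other half the reader is referred to
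\cite{MN,DM}. However, termination in itself only orders the polynomials. To
order the terms one must control cancellation, which for unrestricted
multipliers is done in \cite{RS} through linear programming duality and a
minimal integer solution. The second and third statements are then derived from
the first, by way of a theory of lower representations
\cite[6.1--6.3, 7.5]{CMR}.

The closest later work is that of Chenavier and Lucas \cite{CL}, who obtain a
sufficient condition for confluence from a linear normal form map. They assume a
well-founded order on the terms, and use its multiset extension to compare
parallel with ordinary reduction. The recent treatment of border bases in
\cite{BB} also relies on an order on the terms.

Our proofs use no multiset order, duality, lower representation or parallel
reduction. They rest on two observations, which we have not found in the
literature.
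\begin{itemize}
\item Two terms that occur in each other's reducers can be exchanged forever. In
any other pair, one term can be reduced without touching the other. This
disposes of cancellation.
\item If reduction terminates, then the reducers of any $k$ terms, restricted to
those terms, span a space of dimension $k$, so they are independent. Dimension
counts are familiar for homogeneous polynomials, but this one needs no grading.
It makes the second and third statements independent of the first.
\end{itemize}
The remaining tools are classical. Reduction steps are viewed as linear maps, as
in \cite{Be}, and one reducer is selected for each term, as in \cite{CMR,CL}.
Proving termination by an integer measure is standard \cite{BN}.
Lemma~\ref{constant} combines the inductive proof of Newman's Lemma \cite{Hu}
with the translation lemma of Gr\"obner theory \cite{BW}.

After the definitions (Sections \ref{Notat} and \ref{Struct}), we prove the
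first statement in Section \ref{NoethI} and the other two in
Sections \ref{NoethII} and \ref{Confl}. Section \ref{Tests}, on which these
proofs do not depend, concerns finite tests: it disproves the conjecture in
\cite[Remark 7.8]{CMR} and corrects \cite[Theorem 10.6]{CMR}.

\section{Notations}\label{Notat}

Let $A$ be a field, $\PP=A[x_1,\dots,x_n]$, and let $\TT$ be the set of terms of
$\PP$. We write $\TT[\mu]$ for the terms in a set $\mu$ of variables, $c(g,t)$
for the coefficient of the term $t$ in $g\in\PP$, and
$\supp(g)=\{t: c(g,t)\ne0\}$. For $V\subseteq\PP$, the linear span of $V$ is
$\spn V$ and the ideal it generates is $(V)$. Orders may be partial.

\section{Reduction structures and marked sets}\label{Struct}

The definitions are those of \cite{CMR}, including its standing assumption that
tails are finite.

\begin{definition}
Let $M\subset\TT$ be finite, let $J$ be the set of terms divisible by some
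element of $M$, and let $\cN=\TT\setminus J$. A \emph{reduction structure} (RS)
$\JJ=(M,\lambda,\tau)$ assigns to each $m\in M$
\begin{itemize}
\item a set $\tau_m\subseteq\TT$ closed under divisors, in such a way that the
sets $\cone(m)=m\tau_m$ cover $J$;
\item a finite set $\lambda_m\subseteq\TT\setminus\cone(m)$.
\end{itemize}
A \emph{substructure} of $\JJ$ is a RS $(M,\lambda,\tau')$ with
$\tau'_m\subseteq\tau_m$ for all $m$.
\end{definition}

\begin{definition}
A \emph{marked set} on $\JJ$ is a family $\FF=\{f_m\}_{m\in M}$ in $\PP$ with
$c(f_m,m)=1$ and $\supp(f_m-m)\subseteq\lambda_m$. It is a \emph{marked basis}
if $\PP=(\FF)\oplus\spn\cN$.
\end{definition}

For $u\in\tau_m$ we call $uf_m$, together with its \emph{head} $um$, a
\emph{reducer}. The set of reducers is $\tau\FF$. A reducer $p$ with head $t$
defines the linear map
\[ E_p(g)=g-c(g,t)\,p . \]
Let $R\subseteq\tau\FF$. A \emph{step} $g\to_R E_p(g)$ is allowed whenever
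$p\in R$ has its head in $\supp(g)$. We write $g\to_R^*h$ if a finite, possibly
empty, chain of steps leads from $g$ to $h$. Clearly
\begin{equation}\label{span}
g\to_R^*h\quad\Longrightarrow\quad g-h\in\spn R .
\end{equation}
If $g\to_R^*h$ and $h\in\spn\cN$, then $h$ is an \emph{$R$-remainder} of $g$.

\begin{definition}
The relation $\to_R$ is \emph{Noetherian} if it has no infinite chain, and
\emph{confluent} if every polynomial has exactly one $R$-remainder. A RS is
\emph{Noetherian} if $\to_{\tau\FF}$ is Noetherian for all its marked sets
$\FF$, and \emph{weakly Noetherian} if one of its substructures is Noetherian.
\end{definition}

\section{Noetherianity I: two terms at a time}\label{NoethI}

Given a RS, define a relation $\rhd$ on $\TT$ by
\[ um\rhd us\qquad (m\in M,\ u\in\tau_m,\ s\in\lambda_m). \]
Every term has finitely many successors, all different from itself.

\begin{definition}
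A RS is \emph{ordered} if $\TT$ has a well-founded order $>$ such that
$t\rhd s$ implies $t>s$.
\end{definition}

Equivalently, there is no infinite sequence $t_0\rhd t_1\rhd\cdots$, since in
that case the transitive closure of $\rhd$ is such an order.

\begin{theorem}[{\cite[Theorem 5.9]{CMR}}]\label{ordered}
A RS is Noetherian if and only if it is ordered.
\end{theorem}

\begin{proof}
If the RS is ordered, define positive integers recursively by
\[ w(t)=1+\sum_{s:\ t\rhd s}w(s). \]
A step removes a term $t$ from the support of $g$ and can only add successors of
$t$. So it lowers $\sum_{t\in\supp(g)}w(t)$, and all chains are finite.

Conversely, let $S$ be the set of terms of an infinite sequence
$t_0\rhd t_1\rhd\cdots$. Take as $f_m$ the sum of the terms in
$\{m\}\cup\lambda_m$. Then each $t\in S$ is the head of a reducer $p_t$ that
contains another term of $S$. We construct an infinite chain.

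Suppose that there are distinct $s,t\in S$ with $s\in\supp(p_t)$ and
$t\in\supp(p_s)$. If a polynomial contains exactly one of $s,t$, reducing that
term gives a polynomial that contains exactly the other. So an infinite chain
starts from $t$.

If there is no such pair, it suffices to show that every $g$ whose support meets
$S$ admits a step after which the support still meets $S$. If $g$ has just one
term $t$ in $S$, use $p_t$: it brings in another term of $S$, which nothing can
cancel. If $g$ has distinct terms $s,t$ in $S$, name them so that
$s\notin\supp(p_t)$ and use $p_t$: then $s$ survives.
\end{proof}

\section{Noetherianity II: a dimension count}\label{NoethII}

In this section and the next, $\FF$ is a marked set on a weakly Noetherian RS
$(M,\lambda,\tau)$, and $(M,\lambda,\tau')$ is any Noetherian substructure. For
every $t\in J$ choose arbitrarily one reducer $p_t\in\tau'\FF$ with head $t$,
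and let $\overline\tau_m$ consist of the $u$ for which $uf_m$ is chosen. Put
\[ R_0=\overline\tau\FF=\{p_t:t\in J\},\qquad R'=\tau'\FF,\qquad R=\tau\FF . \]
Thus $R_0\subseteq R'\subseteq R$, and $\to_{R_0}$ and $\to_{R'}$ are
Noetherian. In particular, every polynomial has an $R_0$-remainder, which is
also an $R'$-remainder and an $R$-remainder.

\begin{proposition}\label{direct}
$\PP=\spn{R_0}\oplus\spn\cN$.
\end{proposition}

\begin{proof}
The sum is $\PP$ because remainders exist. Let $S\subseteq J$ be finite, and let
$\pi\colon\PP\to\spn S$ delete the terms outside $S$. Reduce any $g\in\spn S$ as
long as possible, using only the $p_t$ with $t\in S$. The result $h$ has
$\pi(h)=0$, so $g=\pi(g-h)$ is a linear combination of the $\pi(p_t)$, $t\in S$.
These $|S|$ vectors therefore span a space of dimension $|S|$, and so they are
independent. Hence $\sum_{t\in S}c_tp_t\in\spn\cN$ forces all $c_t=0$.
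\end{proof}

Let $\rho$ be the projection onto $\spn\cN$ with kernel $\spn{R_0}$. By
\eqref{span}, the only $R_0$-remainder of $g$ is $\rho(g)$.

\section{Confluence and marked bases}\label{Confl}

\begin{lemma}\label{constant}
Suppose that $p-q\to_{R'}^*0$ whenever $p,q\in R'$ have the same head. Then
$\rho$ is constant along every chain of $\to_{R'}$.
\end{lemma}

\begin{proof}
We use Noetherian induction on the first polynomial $g$ of the chain. Let the
first step use $q\in R'$, with head $t$, and put $g_1=E_q(g)$ and
$g_2=E_{p_t}(g)$. Each is one step from $g$, so $\rho$ is constant along the
chains that start from it.

By hypothesis, some composite $E$ of maps $E_r$, $r\in R'$, sends $p_t-q$ to
$0$. As $g_1-g_2=c(g,t)(p_t-q)$, linearity gives $E(g_1)=E(g_2)$. Each $E_r$
either fixes a polynomial or performs a step on it, so $g_i\to_{R'}^*E(g_i)$.
Therefore $\rho(g_1)=\rho(g_2)$, and $\rho(g_2)=\rho(g)$ because $\rho(p_t)=0$.
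\end{proof}

\begin{theorem}[{\cite[Theorem 7.6]{CMR}}]\label{confluence}
The following are equivalent:
\begin{enumerate}[i)]
\item $\to_R$ is confluent;
\item $\PP=\spn R\oplus\spn\cN$;
\item $\spn R\cap\spn\cN=0$;
\item $\spn R=\spn{R'}=\spn{R_0}$;
\item $p\to_{R_0}^*0$ for all $p\in R\setminus R_0$;
\item every $R'$-remainder of every $p\in R$ is $0$;
\item $p-q\to_{R'}^*0$ whenever $p\in R$ and $q\in R'$ have the same head;
\item every $R$-remainder of every $p\in R$ is $0$;
\item every $R$-remainder of $p-q$ is $0$ whenever $p,q\in R$ have the same
head.
\end{enumerate}
\end{theorem}

\begin{proof}
iv) $\Rightarrow$ ii) $\Rightarrow$ iii) by Proposition \ref{direct}.

iii) $\Rightarrow$ i): by \eqref{span}, two remainders of one polynomial differ
by an element of $\spn R\cap\spn\cN$.

i) $\Rightarrow$ viii), because $p\to_R0$.

viii) $\Rightarrow$ vi) $\Rightarrow$ v), because $R'$-remainders are
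$R$-remainders, and the $R_0$-remainder is one of them.

v) $\Rightarrow$ iv) and iii) $\Rightarrow$ ix) by \eqref{span}.

ix) $\Rightarrow$ vii), because $p-q$ has an $R'$-remainder.

vii) $\Rightarrow$ iv): if $p\in R$ has head $t$, then $p-p_t\to_{R'}^*0$, so
Lemma \ref{constant} gives $\rho(p)=\rho(p-p_t)=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.7]{CMR}}]\label{bases}
If $\FF$ is a marked basis, then $\to_R$ is confluent. When $\to_R$ is
confluent, each of the following holds exactly when $\FF$ is a marked basis:
\begin{enumerate}[i)]
\item $(\FF)=\spn{R_0}$;
\item $(\FF)=\spn{R'}$;
\item $(\FF)=\spn R$;
\item $uf_m\to_{R_0}^*0$ for all $m\in M$ and $u\in\TT\setminus\overline\tau_m$;
\item $uf_m\to_{R'}^*0$ for all $m\in M$ and $u\in\TT\setminus\tau'_m$;
\item $uf_m\to_{R}^*0$ for all $m\in M$ and $u\in\TT\setminus\tau_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\spn{R_0}\subseteq\spn{R'}\subseteq\spn R\subseteq(\FF)$. So, by
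Proposition \ref{direct}, $\FF$ is a marked basis exactly when i) holds. In that
case the three spans agree, which gives confluence by Theorem \ref{confluence}.

Now assume confluence. The three spans equal $\ker\rho$, so i), ii) and iii)
coincide. Under each of the three relations, $g$ reduces to $0$ exactly when
$\rho(g)=0$. The products $uf_m$ omitted in iv), v) and vi) are reducers and lie
in $\ker\rho$. So each of these conditions says that all the $uf_m$ lie in
$\ker\rho$, and this is i).
\end{proof}

\begin{remark}
The proofs above are valid over any nonzero commutative ring $A$, since any $k$
generators of the module $A^k$ form a basis. Sections \ref{NoethII} and
\ref{Confl} use the Noetherianity of $\to_{R'}$ only for the given $\FF$.
\end{remark}

\section{S-polynomials and stably ordered structures}\label{Tests}

Theorem \ref{bases} involves infinitely many reductions. In
\cite[Remark 7.8]{CMR} it is conjectured that one only needs to reduce the
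S-polynomials
\[ \frac{\operatorname{lcm}(m,m')}{m}f_m-\frac{\operatorname{lcm}(m,m')}{m'}f_{m'} . \]
This fails even when the reduction is Noetherian and confluent. The multipliers
in our example follow the cyclic pattern of the non-continuous division of Gerdt
and Blinkov \cite[Example 4.8]{GB}.

\begin{example}\label{ex1}
In $A[x,y,z,a,b,c,d]$ let $K=(ax,by,cz)+(a,b,c,d)^2$. Let $M$ contain the
thirteen quadratic terms of $K$, with $\tau_m=\TT$, $\lambda_m=\emptyset$ and
$f_m=m$, and three more terms:
\[
\begin{array}{c|c|c|c}
m&\tau_m&\lambda_m&f_m\\ \hline
az&\TT[y,z]&\{bz,dz\}&(a+b+d)z\\
bx&\TT[z,x]&\{cx,dx\}&(b+c+d)x\\
cy&\TT[x,y]&\{ay,dy\}&(c+a+d)y
\end{array}
\]
The data are invariant under the permutation $(x\,y\,z)(a\,b\,c)$. The cones of
$az,bx,cy$ partition $J\setminus K$. If $t\rhd s$, then $t$ lies in one of these
three cones and $s$ in none of them, so the RS is Noetherian. Reducers with the
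same head are equal, so the reduction is confluent. Thus $g$ reduces to $0$
exactly when it lies in $V=\spn{\tau\FF}$.

The space $V$ contains $K$, and
\begin{equation}\label{cyc}
xf_{az}\equiv zf_{bx},\qquad yf_{bx}\equiv xf_{cy},\qquad
zf_{cy}\equiv yf_{az}\pmod K .
\end{equation}
The right-hand sides are reducers, so the left-hand sides lie in $V$. Hence so
do the S-polynomials of the pairs $\{az,ax\}$, $\{bx,by\}$ and $\{cy,cz\}$.
Every other S-polynomial lies in $(a,b,c,d)^2\subseteq V$. So all S-polynomials
reduce to $0$. Yet $\FF$ is not a marked basis, because
\[ dxyz=xyf_{az}-yzf_{ax}-xzf_{by}\in(\FF)\cap\cN . \]
\end{example}

\begin{definition}[{\cite[Definition 10.1]{CMR}}]
A RS is \emph{stably ordered} by a well-founded order $<$ on $\TT$ if, for all
$m,m'\in M$, $u,v,w\in\TT$ and $u'\in\tau_{m'}$:
\begin{itemize}
\item[StOr1:] $1<u$ if $u\ne1$;
\item[StOr2:] $u<v$ if and only if $uw<vw$;
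\item[StOr3:] $u'<u$ if $um=u'm'$ and $m\neq m'$;
\item[StOr4:] $u'<u$ if $us=u'm'$ with $s\in\lambda_m$ and $u\in\tau_m$.
\end{itemize}
\end{definition}

Let $\nu_m$ be the set of elements of $\TT\setminus\tau_m$ that are minimal for
divisibility. According to \cite[Theorem 10.6]{CMR}, a marked set on a stably
ordered RS is a marked basis if and only if
\begin{equation}\label{test}
ef_m\to_{\tau\FF}^*0\qquad\text{for all } m\in M,\ e\in\nu_m .
\end{equation}
As stated this is false, even when every $\tau_m$ has the form $\TT[\mu]$.

\begin{example}\label{ex2}
In Example \ref{ex1}, decompose $K$ in the manner of Thomas \cite{Th}. That is,
put $D=xyz(abcd)^2$ and replace the thirteen generators by all the terms
$m\in K$ dividing $D$, again with empty tails. Let $\tau_m=\TT[\mu_m]$, where
$\mu_m$ consists of the variables with the same exponent in $m$ and in $D$. Each
term $t\in K$ now lies in the cone of $\gcd(t,D)$ and in no other. The reducers
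and the ideal $(\FF)$ are unchanged, so $\FF$ is not a marked basis.

This RS is stably ordered by every term order. Indeed, in StOr3 and StOr4 the
term $t=u'm'$ must lie in $K$, so $m'=\gcd(t,D)$. The term $m$ in StOr3, or $s$
in StOr4, divides both $t$ and $D$ and differs from $m'$. So it properly divides
$m'$, and $u'$ properly divides $u$.

Finally \eqref{test} holds, since every $ef_m$ either lies in $K$ or is a
left-hand side in \eqref{cyc}.
\end{example}

The gap is in \cite[Lemma 10.5]{CMR}, which needs the conclusion of StOr4 also
for $u\notin\tau_m$. Asking for it on $\nu_m$ repairs the statement, and the
induction of \cite{CMR} then goes through.

\begin{theorem}\label{stable}
Let $\JJ$ be a stably ordered RS in which StOr4 holds also for $u\in\nu_m$. A
marked set $\FF$ on $\JJ$ is a marked basis if and only if it satisfies
\eqref{test}.
\end{theorem}

\begin{proof}
By StOr3 the cones are disjoint, so each $t\in J$ is uniquely $\varphi(t)m$ with
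$m\in M$ and $\varphi(t)\in\tau_m$. By StOr4, $t\rhd s$ with $s\in J$ implies
$\varphi(s)<\varphi(t)$. So $\JJ$ is Noetherian, and \eqref{test} is necessary
by Theorem \ref{bases}.

Assume \eqref{test} and let $e\in\nu_m$. Every term $t\in J$ of $ef_m$ has
$\varphi(t)<e$, by StOr3 and the added hypothesis, and steps preserve this
property. So $ef_m$ is a linear combination of products $u'f_{m'}$ with $u'<e$.

We show by induction on $u$ that $uf_m\in\spn{\tau\FF}$ for all $m$. This is
clear if $u\in\tau_m$. Otherwise $u=ve$ with $e\in\nu_m$, and $uf_m$ is a linear
combination of products $vu'f_{m'}$ with $vu'<u$. Thus $(\FF)=\spn{\tau\FF}$,
and Proposition~\ref{direct} concludes the proof.
\end{proof}

\begin{remark}
The application to border bases in \cite[Section 12]{CMR} is unaffected. There
$M=(x_1\cN\cup\dots\cup x_n\cN)\setminus\cN$, the tails lie in $\cN$, and a term
belongs to the cone of its largest divisor in $M$ for a term order $<$. Suppose
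$s\in\cN$ and $us=u'm'$ with $u'\in\tau_{m'}$. Multiplying $s$ by the variables
of $u$ one at a time, we meet an element of $M$ that is a proper multiple of $s$
and divides $us$. Hence $m'>s$ and $u'<u$, whatever $u$ is.
\end{remark}

\end{document}
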